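# Exactly conserving diffusion models for the Electron-Ion Collider

Claude

*Autonomous unpublished manuscript*

## Abstract

Diffusion models can generate complete electron-proton events, but they learn the conservation laws only approximately. Exact four-momentum conservation was recently achieved for a fixed number of massless particles. We improve on these results in three ways. First, we construct a masked diffusion model with variable multiplicity, physical masses and full particle identification that conserves four-momentum and all additive quantum numbers in every event, for any network weights. Second, we give a sampler without discretization error. It corrects a $K$-step approximation whose relative entropy is $\varepsilon$ with at most $K+\varepsilon+\sqrt{2K\varepsilon}$ additional network calls on average. Third, we prove that an ideal network generates $N$-particle events with $O(\sqrt D\log N+\log^2N)$ calls, where $D$ measures the correlations that remain once the conservation laws are solved. We extend this bound to networks with training errors. For the microcanonical hadron gas and the straight Lund string, $D=0$ and $1+\lceil\log_2N\rceil$ calls suffice. All results are analytic, and we have not trained the model.

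## I. Introduction

The Electron-Ion Collider (EIC) [1] will study nucleon structure and hadronization through final states with identified particles. Many observables of interest, including flavor correlations and missing momentum, are shaped directly by conservation laws. A generative model used for simulation, inference or anomaly detection should therefore respect these laws in each event. It should also be fast, and the price of its speed should be known.

Following the image-based model of Ref. [2], Araz et al. [3] developed a point cloud diffusion model for full EIC events with particle identification (PID). For the sums of momentum, baryon number and lepton number, they found ratios to Pythia8 [4] of $0.999(3)$, $0.995(2)$ and $1.001(2)$. They left strict event-by-event conservation for future work. Related models have since been applied to heavy-ion collisions [5] and to searches at the EIC [6]. Riemannian flow matching can keep individual particles on a mass shell [7]. The strongest result on exact conservation in diffusion models that we know of is due to Bogorad et al. [8]. Their models conserve four-momentum for a fixed number of massless particles, without species or quantum numbers. These approaches sample by discretizing a continuous process, which adds an error to that of the training.

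In this work, we remove both the violation of conservation laws and the discretization error for full EIC events, and we bound the number of network calls. We represent an event as a balanced tree of two-body splittings. A masked diffusion model proposes many splittings at once, and a causal pass of the network corrects them. The key observation is that corrections occur only where a likelihood ratio reaches a new maximum. Their number is then controlled by a relative entropy, however many splittings are proposed.

Several ingredients are known. The phase space recursion is classical [9], and splitting trees have been used to model jets [10,11]. Sampling Markov paths by bisection goes back to Lévy and was applied to masked diffusion in Ref. [12]. Proposing and then verifying is the idea of speculative decoding [13], which Ref. [14] combined with masked diffusion. Our acceptance rule is the block verification of Sun et al. [15], which was extended to Gaussian diffusion in Ref. [16]. The schedule analysis follows Refs. [17,18]. Rejection-based parallel samplers are studied in Refs. [19,20]. To our knowledge, the conserving model for full events, the relative entropy bound on the number of corrections, and the resulting cost guarantees are new.

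Section II defines the model and the sampler. Section III states and proves the guarantees and compares them with earlier results. Section IV gives our conclusions.

## II. Cluster-based diffusion models

We first introduce variables that solve the conservation laws. We then describe the network and the sampling procedure.

### A. Event representation

We consider $e+p\to e'+X$ at center-of-mass (CM) energy $\sqrt s$, where $X$ contains between $2$ and $N$ particles. Each species $a$ in a finite list has a mass $m_a\ge0$ and a charge vector $c_a\in\mathbb Z^r$. This vector contains the electric charge, baryon number, lepton numbers and any other conserved additive quantum number. We call an event *physical* if all particles are on shell with positive energy, and their four-momenta and charges add up to those of the beams.

We generate complete events. Acceptance cuts and the merging of species, as used in Ref. [3], are applied afterward. We assume that the training distribution has a density with respect to Lorentz-invariant phase space. A particle of negligible width, such as the $K_S^0$, must therefore be listed as a species and decayed afterward.

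The particles of $X$ are ordered by any chosen rule, for example at random, by rapidity, or by rank along a string. A *cluster* is a run of consecutive particles. It is described by its size $n$, charge $c$ and four-momentum $P$. Its threshold mass is

$$
M_{\min}(n,c)=\min\Big\{\sum_{i=1}^n m_{a_i}\;:\;\sum_{i=1}^n c_{a_i}=c\Big\},\tag{1}
$$

which is infinite if no such list of species exists. For a fixed species list, the thresholds form a table with $O(N^{r+1})$ entries. It is computed once from $M_{\min}(n,c)=\min_a[m_a+M_{\min}(n-1,c-c_a)]$. A cluster with $n\ge2$ is *allowed* if $P$ is future timelike and $M=\sqrt{P^2}>M_{\min}(n,c)$.

An allowed cluster splits into daughters of sizes $n_1=\lceil n/2\rceil$ and $n_2=\lfloor n/2\rfloor$. The *splitting variable* has three parts.

1. **Label.** The label gives the species of each daughter with $n_i=1$ and the charge of each daughter with $n_i\ge2$. Let $t_i$ be the corresponding particle mass or threshold mass. A label is permitted if $c_1+c_2=c$ and $\Delta=M-t_1-t_2>0$.

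2. **Masses.** We take $u_i\in(0,1)$ if $n_i\ge2$, and $u_i=0$ if $n_i=1$. The daughter masses are
$$
M_1=t_1+u_1\Delta,\qquad M_2=t_2+(1-u_1)u_2\Delta.\tag{2}
$$

3. **Direction.** A unit vector $\hat v$ fixes
$$
P_1=\Lambda_P\Big(\sqrt{M_1^2+\kappa^2},\,\kappa\hat v\Big),\qquad P_2=P-P_1.\tag{3}
$$
Here $\Lambda_P$ is the rotationless boost from the rest frame of $P$ to the CM frame, and $4M^2\kappa^2=[M^2-(M_1+M_2)^2][M^2-(M_1-M_2)^2]$.

Repeated splitting of $X$ gives a tree with at most $L=\lceil\log_2N\rceil$ levels. Level $\ell$ contains $N_\ell\le2^{\ell-1}$ splittings. Once the earlier levels are known, the range of each splitting variable does not depend on the other variables of its level.

### B. Model architecture and training

As in Ref. [3], the first step generates the scattered electron and the multiplicity $n$ of $X$. We denote these variables by $x_0$. One network call returns their density $p_0$ on the set where $X$ is allowed. In the CM frame, this set is

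$$
E_{e'}<\frac{s+m_e^2-M_{\min}(n,c_X)^2}{2\sqrt s}.\tag{4}
$$

The splitting variables $x_1,\dots,x_{n-1}$ are listed level by level, in an independent, uniformly random order within each level. A *schedule* divides each level into consecutive blocks, with at most $K$ blocks in the event. The forward process masks the blocks from last to first, which merges daughters into their parents. The reverse process unmasks them using two kinds of network calls.

- A **draft call** takes all variables preceding a block and returns a density $q_j(\cdot)$ for each position $j$ in the block. Drawing independently from these densities is an ordinary masked diffusion step.
- A **causal call** also takes candidate values for the block and returns $p_j(\cdot\,|\,x_{<j})$ for all its positions. This is one transformer pass with a causal attention mask. Any edge features must obey the same mask.

All densities are normalized on the permitted range and can be sampled and evaluated without further calls. A masked categorical distribution combined with mixtures of simple densities for $u_i$ and $\hat v$ is one possibility. We require $q_j>0$ wherever $p_j>0$.

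The *model* and the *draft* are the distributions $p=p_0\prod_jp_j$ and $q=p_0\prod_jq_j$. We write $\mu$ for the training distribution. All three include the random orders within the levels. Both kinds of calls are trained by maximum likelihood. The amounts by which the losses exceed their ideal values are

$$
\begin{aligned}
\delta_p&={\rm KL}(\mu\|p),\\
\delta_q&={\rm KL}(\mu_0\|p_0)+\sum_j\mathbb E_\mu\,{\rm KL}(\mu_j\|q_j).
\end{aligned}\tag{5}
$$

Here KL is the relative entropy in nats, $\mu_0$ is the true distribution of $x_0$, and $\mu_j$ is that of $x_j$ given everything preceding its block.

### C. Verified sampling

Each block starts with one draft call, and the densities $q_j$ are then held fixed. The block is filled in rounds. In a given round, we number the unfilled positions $1,\dots,b$ and proceed as follows.

1. Draw independent candidates $y_j\sim q_j$ and make one causal call. Abbreviate $p_j(\cdot)=p_j(\cdot\,|\,y_{<j})$.
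2. Set $w_0=1$ and $w_j=\min\{1,\,w_{j-1}p_j(y_j)/q_j(y_j)\}$.
3. With probability $w_b$, keep all candidates and finish the block. Otherwise set $j=b$.
4. With probability $1-w_{j-1}$, lower $j$ by one and repeat this step. Otherwise go to step 5.
5. Draw $z\sim p_j$. With probability $[1-q_j(z)/(w_{j-1}p_j(z))]_+$, keep $(y_1,\dots,y_{j-1},z)$ and end the round. Otherwise return to step 4.

Here $[u]_+=\max(u,0)$. We call a round that ends in step 5 a *correction* at $j$. Steps 4 and 5 implement the rule of Ref. [15] without evaluating any integrals, in the manner of the two-coin algorithm [21].

We add an optional safeguard with parameter $\gamma\ge0$. After each correction, with probability $1-e^{-\gamma}$, verification is switched off and the rest of the event is drawn from the draft. We denote the output distribution by $p^{(\gamma)}$ and the total number of network calls by $T$.

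## III. Analytic results

The cost depends on the correlations among splittings of the same level. Let $X_1,\dots,X_{N_\ell}$ be the variables of level $\ell$. Let $G$ comprise $x_0$, the earlier levels and the random orders. We define

$$
D=\sum_\ell\sum_{i=1}^{N_\ell}I(X_i;X_{>i}\,|\,X_{<i},G),\tag{6}
$$

where $I$ is the mutual information under $\mu$ and the multiplicity is averaged over. The inner sum is the dual total correlation of the level. The same quantity for the particle momenta themselves is infinite, since each momentum is determined by the others.

**Theorem.**

**(a) Conservation.** For all network weights, schedules and $\gamma$, every generated event is physical and $T\le N+K$. Up to a set of zero phase space volume, every ordered physical event corresponds to exactly one value of $x_0$ and the splitting variables.

**(b) Exact sampling.** For $\gamma=0$ and any schedule, the output distribution is exactly $p$. With $\varepsilon_p={\rm KL}(p\|q)$,

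$$
\mathbb E\,T\le1+2K+\varepsilon_p+\sqrt{2K\varepsilon_p}.\tag{7}
$$

**(c) Cost in terms of the data.** Let $D<\infty$. There is a schedule, depending only on $N$ and $D$, with the following property. For any weights with finite $\delta_p$ and $\delta_q$, an explicit choice of $\gamma$ gives

$$
{\rm KL}(\mu\|p^{(\gamma)})\le2\delta_p,\tag{8}
$$

$$
\mathbb E\,T\le1+5L+7L\max\{L,\sqrt D\}+4\delta_q.\tag{9}
$$

No smoothness of $\mu$ is assumed, and the learned conditionals need not be mutually consistent. The draft error affects only the cost bound. Discarding the ordering, decaying particles and applying cuts cannot increase a relative entropy, so the accuracy bounds also hold for the observed events.

### A. Event-wide constraints

We first prove part (a). Dividing a list of species into two sublists in Eq. (1) shows that $M_{\min}(n,c)$ is the minimum of $t_1+t_2$ over labels with $c_1+c_2=c$. An allowed cluster therefore has at least one permitted label. For any such label, Eq. (2) gives

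$$
M-M_1-M_2=(1-u_1)(1-u_2)\Delta>0.
$$

Hence $\kappa>0$, and Eq. (3) yields future-directed momenta of masses $M_1$ and $M_2$. A daughter with $n_i=1$ is on shell. A daughter with $n_i\ge2$ has $M_i>t_i$ and is again allowed.

The root is allowed by Eq. (4). By induction, generation never reaches a dead end, and the total four-momentum and charge are correct at every stage. Each causal call fixes at least one of the at most $N-1$ splitting variables. Adding the first call and the draft calls gives $T\le N+K$.

Conversely, take an ordered physical event in which no two sibling clusters have parallel four-momenta. Then $M>M_1+M_2$ at every splitting. By induction from the leaves, each composite cluster is heavier than the sum of its particle masses and is thus allowed. The labels are permitted, and Eqs. (2) and (3) have unique solutions for $u_i$ and $\hat v$ in the stated ranges.

Finally, the measure $d\Phi_n=\delta^4(P-\sum_ik_i)\prod_id^3k_i/2E_i$ obeys [9]

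$$
d\Phi_n(P)=\frac{\kappa}{4M}\,d\Omega_{\hat v}\prod_{i:\,n_i\ge2}dM_i^2\,d\Phi_{n_i}(P_i).\tag{10}
$$

The excluded events have $M=M_1+M_2$ at some splitting. They lie on the boundary of a mass integral and have zero volume. This proves part (a).

### B. Distribution of the generated events

For values $x_1,\dots,x_b$ in a block, define the likelihood ratio and its running maximum,

$$
R_j=\prod_{i\le j}\frac{p_i(x_i|x_{<i})}{q_i(x_i)},\qquad H_j=\max_{0\le i\le j}R_i,\qquad R_0=1.\tag{11}
$$

**Lemma 1.** For $\gamma=0$, the completed block has distribution $\prod_jp_j$. Given its values, corrections occur independently at the positions $j$, with probabilities $1-H_{j-1}/H_j$.

*Proof.* Consider the first round and set

$$
\sigma_j=\int[q_j-w_{j-1}p_j]_+=1-w_{j-1}+\int[w_{j-1}p_j-q_j]_+ ,
$$

where the integrals include the sum over labels. By step 2, $\sigma_j=\mathbb E[1-w_j\,|\,y_{<j}]$.

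One trial at position $j$, consisting of step 4 and possibly step 5, moves to $j-1$ with probability $1-w_{j-1}$. It ends the round at $z$ with density $[w_{j-1}p_j(z)-q_j(z)]_+$. The total exit probability per trial is therefore $\sigma_j$. These quantities depend only on $y_{<j}$.

We claim that, given $y_{\le j}$, position $j$ is reached with probability $1-w_j$. For $j=b$, this is step 3. If the claim holds at $j$, then given $y_{<j}$ the position is reached with probability $\sigma_j$. It is then left for $j-1$ with probability $(1-w_{j-1})/\sigma_j$, which proves the claim at $j-1$. If $\sigma_j=0$, then $w_{j-1}=1$ and neither position is reached, so the claim holds in that case too.

Induction in step 2 gives $w_j=R_j/H_j$, evaluated on the candidates. A correction at $j$ with kept values $x_{\le j}$ therefore has density

$$
\begin{aligned}
q(x_{<j})\,[w_{j-1}p_j(x_j)-q_j(x_j)]_+
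&=p(x_{\le j})\Big[\frac1{H_{j-1}}-\frac1{R_j}\Big]_+\\
&=p(x_{\le j})\Big(\frac1{H_{j-1}}-\frac1{H_j}\Big).
\end{aligned}\tag{12}
$$

Keeping all candidates has density $q(x_{\le b})w_b=p(x_{\le b})/H_b$.

Now draw the block from $p$, mark each position independently with probability $1-H_{j-1}/H_j$, and keep the values up to and including the first mark. The probability of no mark before $j$ telescopes to $1/H_{j-1}$. This experiment thus has exactly the densities just derived.

A mark at $j$ requires $R_j=H_j$. Restarting Eq. (11) after $j$ therefore divides all later $R_i$ and $H_i$ by the same constant, which leaves the marking probabilities unchanged. The lemma follows by induction over the rounds. ∎

Applying the lemma block by block gives $p^{(0)}=p$. The proof also bounds the work between calls. Position $j$ is reached with probability $\sigma_j$ and then takes $1/\sigma_j$ trials on average. A round thus needs at most $b$ trials on average.

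### C. Number of network calls

Let $C$ be the total number of corrections. Each block needs one draft call and one initial causal call, and each correction adds at most one call. Hence

$$
T\le1+2K+C.\tag{13}
$$

We can also define $C$ for events drawn from any other distribution $\nu$, by marking them as in Lemma 1. The marking probabilities are still computed from $p$ and $q$.

**Lemma 2.** If $\varepsilon_\nu={\rm KL}(\nu\|q)$ is finite, then

$$
\mathbb E_\nu C\le K+\varepsilon_\nu+\sqrt{2K\varepsilon_\nu}.\tag{14}
$$

For $\nu=p$, the first term $K$ can be omitted.

*Proof.* We use the Donsker–Varadhan inequality,

$$
\mathbb E_\nu F\le{\rm KL}(\nu\|\nu')+\ln\mathbb E_{\nu'}e^F.\tag{15}
$$

Fix a block and everything preceding it. Let $\eta$ be the relative entropy between the conditional distributions of this block under $\nu$ and $q$. Since $1-H_{j-1}/H_j\le\ln(H_j/H_{j-1})$, the mean number of marks is at most $h=\mathbb E_\nu\ln H_b$.

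Under $q$, the sequence $R_j$ is a nonnegative martingale of mean one. Doob's maximal inequality gives

$$
t\,q(H_b>t)\le\mathbb E_q[R_b\,\mathbf 1_{H_b>t}]=p(H_b>t)\le1.\tag{16}
$$

It follows that $\mathbb E_qH_b^\lambda\le1/(1-\lambda)$ for $0<\lambda<1$. Equation (15) with $F=\lambda\ln H_b$ then yields $\lambda h\le\eta-\ln(1-\lambda)$, so $h$ is finite. If $h>1$, the choice $\lambda=1-1/h$ gives

$$
h-1-\ln h\le\eta.\tag{17}
$$

For $\nu=p$, Eq. (16) also gives

$$
\mathbb E_qH_b\le1+\int_1^\infty p(H_b>t)\,\frac{dt}{t}=1+h.
$$

Taking $F=\ln H_b$ in Eq. (15), we obtain

$$
h-\ln(1+h)\le\eta.\tag{18}
$$

The function $u-\ln(1+u)$ increases for $u\ge0$. At $u=\eta+\sqrt{2\eta}$ it is at least $\eta$, because $1+\sqrt{2\eta}+\eta\le e^{\sqrt{2\eta}}$. Thus $h\le1+\eta+\sqrt{2\eta}$ in general, and $h\le\eta+\sqrt{2\eta}$ for $\nu=p$.

We now average over the preceding variables and sum over the blocks, padding shorter events with empty blocks. By the chain rule, the averaged values of $\eta$ sum to at most $\varepsilon_\nu$. Concavity of the square root completes the proof. ∎

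Lemma 2 and Eq. (13) prove part (b). Both likelihoods are explicit, so $\varepsilon_p$ can be measured as the mean of $\ln(p/q)$ over generated events.

Verifying the block as a whole is essential for this bound. If variables are accepted one at a time [13], the mean number of corrections is the sum of the mean total variation distances between $p_j$ and $q_j$ [22]. For $b$ independent Gaussians with equal small shifts, this sum behaves as $\sqrt{b\eta/\pi}$ and diverges with $b$ at fixed $\eta$.

### D. Training errors and the schedule

Equation (7) refers to the correlations of the learned model, which could be stronger than those of the data. The safeguard removes this dependence. Let $\varepsilon={\rm KL}(\mu\|q)$. Since $\sqrt{2K\varepsilon}\le K/2+\varepsilon$, Lemma 2 gives

$$
\mathbb E_\mu C\le B\equiv\tfrac32K+2\varepsilon.
$$

Run the samplers with parameters $\gamma$ and $0$ on the same random numbers until verification is switched off. Given the complete run with $\gamma=0$, no switch occurs with probability $e^{-\gamma C}$. By Jensen's inequality,

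$$
p^{(\gamma)}(x)\ge p(x)\,\mathbb E[e^{-\gamma C}|x]\ge p(x)\,e^{-\gamma\mathbb E[C|x]}.
$$

Taking logarithms and averaging over $\mu$ gives

$$
{\rm KL}(\mu\|p^{(\gamma)})\le\delta_p+\gamma B.\tag{19}
$$

The $i$th correction can lead to another call only if verification is still on after it, which has probability $e^{-\gamma i}$. For $\gamma>0$, the mean number of these calls is at most

$$
\mathbb E_p\sum_{i=1}^Ce^{-\gamma i}
\le\frac{1-\mathbb E_pe^{-\gamma C}}{\gamma}
\le-\frac1\gamma\ln\mathbb E_pe^{-\gamma C}
\le B+\frac{\delta_p}{\gamma}.\tag{20}
$$

The last step applies Eq. (15) with $F=-\gamma C$ to the joint distributions of events and marks. Their relative entropy is $\delta_p$, since the marking rule is the same under $\mu$ and $p$.

The choice $\gamma=\delta_p/B$ now gives Eq. (8) and

$$
\mathbb E\,T\le1+2K+2B=1+5K+4\varepsilon.\tag{21}
$$

If $\delta_p=0$, then $p=\mu$ and $\gamma=0$, and both conclusions follow from part (b).

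It remains to choose the schedule. We use the information curve argument of Refs. [17,18]. Fix the multiplicity and a level. Since the order is uniformly random, $I(X_i;X_k|X_A,G)$ depends only on $|A|$ for distinct $i,k\notin A$. Denote its value by $d_{|A|+1}\ge0$. By the chain rule, the level contributes

$$
\sum_i\sum_{j=i}^{N_\ell-1}d_j=\sum_{j=1}^{N_\ell-1}j\,d_j
$$

to $D$.

Consider a block with positions $j_0+1,\dots,j_1$. Its contribution to $\varepsilon$ consists of its terms in $\delta_q$ and the relative entropy between its true distribution and the product of its true marginals. The latter equals

$$
\sum_{i=j_0+1}^{j_1}I(X_i;X_{j_0+1},\dots,X_{i-1}\,|\,X_{\le j_0},G)=\sum_{j=j_0+1}^{j_1-1}(j_1-j)\,d_j.\tag{22}
$$

For a parameter $0<\rho\le1$, we give this block the length $1+\lfloor\rho(j_0+1)\rfloor$, truncated at the end of the level. Then $j_1-j\le\rho j$ in every term of Eq. (22). Each untruncated block also satisfies $j_1+1>(1+\rho)(j_0+1)$. The level therefore has at most $1+\log_2N_\ell/\log_2(1+\rho)\le1+(\ell-1)/\rho$ blocks. Summing over levels gives

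$$
\varepsilon\le\delta_q+\rho D,\qquad K\le L+\frac{L^2}{2\rho}.\tag{23}
$$

Inserting $\rho=L/\max\{L,\sqrt D\}$ into Eqs. (21) and (23) gives Eq. (9). This completes the proof of the theorem. ∎

If only upper bounds on $D$, $\delta_p$ and $\delta_q$ are known, the same proof applies with those bounds in their place.

### E. String and statistical hadronization

Next, we bound $D$ for physical distributions. Let $S_i=\sum_{j\le i}(k_j,c_{a_j})$ be the cumulative four-momentum and charge. Suppose that, given $x_0$ and a hidden variable $Z$, the ordered events have the distribution

$$
d\mu_Z\propto d\Phi_n\,\delta_{c_X,\,\sum_ic_{a_i}}\prod_{i=1}^nf_i(S_{i-1},a_i,k_i;Z).\tag{24}
$$

This class contains flat phase space and the microcanonical hadron gas with Boltzmann statistics, where $f_i$ depends only on particle $i$.

It also contains the rank-ordered primary hadrons of a straight Lund string with given endpoints and quark-antiquark breaks [23]. The area law is a product of factors $\exp(-b_{\rm L}m_{\perp i}^2/z_i)$, with $z_i=k_i^+/(P^+-S_{i-1}^+)$. The transverse momentum at each break is fixed by $S_i$. So is its flavor, provided the net quark numbers are included among the charges.

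**Proposition.** For the distributions in Eq. (24),

$$
D\le I(Z;\text{ordered event}\,|\,x_0).\tag{25}
$$

*Proof.* Given $G$, the values of $S_i$ at all boundaries of the current clusters are known. Given $Z$ as well, each $f_i$ depends only on the splittings inside the cluster containing particle $i$. The permitted ranges and the measure in Eq. (10) factorize over clusters in the same way. The variables of a level are therefore independent given $G$ and $Z$. As for mixtures of product measures [24], it follows that

$$
I(X_i;X_{>i}|X_{<i},G)\le I(X_i;Z,X_{>i}|X_{<i},G)=I(X_i;Z|X_{<i},G).
$$

Summing over $i$ and $\ell$ with the chain rule gives Eq. (25). ∎

Without a hidden variable, $D=0$ and all $d_j$ vanish. An ideal draft is then exact with one block per level, so $1+L$ calls suffice. If $Z$ is the flavor of the struck quark and takes $n_f$ values, then $D\le\ln n_f$.

For continuous event-wide fluctuations, let $Z\in[0,1]^{n_Z}$. Suppose each $\ln f_i$ is Lipschitz in $Z$ with constant $\beta>0$ in the maximum norm. Divide the cube into $g^{n_Z}$ equal cells, with $g=\lceil\beta N\rceil$. Moving $Z$ to the center of its cell changes $\sum_i\ln f_i$ and the logarithm of the normalization by at most $1/2$ each. Hence $\mu_Z\le e\,g^{n_Z}\bar\mu$, where $\bar\mu$ is the uniform mixture over the centers. The mutual information is at most $\mathbb E\,{\rm KL}(\mu_Z\|\bar\mu)$, so

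$$
D\le1+n_Z\ln\lceil\beta N\rceil.\tag{26}
$$

For fixed $n_Z$ and $\beta$, an ideal network thus samples exactly with $O(\log^2N)$ calls on average.

Full Pythia8 events include showers and resonance decays, and we do not claim that they have the form of Eq. (24). In general, each term in Eq. (6) is at most $I(X_i;X_{\ne i}|G)$. If this mutual information per splitting stays bounded, then $D=O(N)$ and the ideal cost is $O(\sqrt N\log N)$.

### F. Comparison with earlier models

Table I summarizes the comparison with the closest collider models.

| | Point cloud model [3] | Phase space model [8] | This work |
|---|---|---|---|
| Four-momentum conservation | learned | exact | exact |
| Discrete quantum numbers | learned | not modeled | exact |
| Masses, PID, variable multiplicity | yes | no | yes |
| Discretization error | present | present | none for $\gamma=0$ |
| Trained and benchmarked | yes | yes | no |

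*Table I. Properties of the three models. Exact conservation refers to complete events, before acceptance cuts.*

Ref. [3] uses up to 50 particles per event, which gives $L=6$. With one block per level, our sampler never needs more than 56 calls, and its mean is at most $13+\varepsilon_p+\sqrt{12\varepsilon_p}$. An ideal draft for the straight string needs seven calls. At this multiplicity these bounds are stronger than Eq. (9), which becomes relevant for the much larger events of nuclear collisions.

We can also compare with general sampling guarantees for ideal networks. For $m$ discrete variables with dual total correlation $D$, Ref. [17] reaches relative entropy $\epsilon$ in $O((1+D/\epsilon)\log m)$ masked steps. Ref. [19] samples exactly in $O(\sqrt{m\log V}\log^3m)$ expected rounds of parallel queries, where $V$ is the alphabet size. For a single level of $m$ variables, our argument gives $K\le1+\rho^{-1}\log_2m$ and $\varepsilon\le\rho D$. This yields exact samples with $O(\sqrt{D\log m}+\log m)$ expected calls. The bound is adapted to the correlations, as in Ref. [17], but it has a square root in $D$ and no factor $1/\epsilon$. It requires the causal call, which Ref. [17] does not use.

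The gain from verification can be polynomial for conserving events. Take a fixed multiplicity $N=2^L\ge8$. Draw all splitting variables independently and uniformly on their permitted ranges, with one exception: the $m=N/2$ directions of the last level form fixed pairs, and partners must lie in the same hemisphere. Then $D=(N/4)\ln2$, and our ideal sampler is exact with $O(\sqrt N\log N)$ calls.

Without verification, two partners in the same block violate the hemisphere condition with probability $1/2$. Reveal the random pairing of positions one pair at a time, always starting in the block with the most unpaired positions. In each of the first $m/4$ steps, at least $m/2$ positions remain, so the partner lies in the same block with probability at least $1/K-2/m$. An ideal draft therefore falls in the support of $\mu$ with probability at most $\exp(1/4-m/8K)$. Its relative entropy error on ordered events is at least $N/(16K)-1/4$. Any fixed accuracy thus requires $K=\Omega(N)$ for random-order unmasking without verification.

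## IV. Conclusions and Outlook

We constructed a diffusion model for full EIC events that satisfies the mass-shell conditions and conserves four-momentum and all additive quantum numbers in every event. It replaces the approximate conservation of Ref. [3] by an identity and covers the masses, species and variable multiplicity that lie outside Ref. [8]. The model can be sampled without discretization error. We bounded its cost by the relative entropy of the draft, and then by the square root of the remaining correlations in the data, with explicit terms for training errors.

We have not shown that a trained version improves the numerical fidelity metrics of Ref. [3] or its wall-clock time. Those depend on the attainable values of $\delta_p$ and $\delta_q$. In particular, a fixed draft error per particle adds a term linear in $N$ to Eq. (9). The next step is to train the model on complete Pythia8 events and to determine which particle ordering gives the smallest cost.
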